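\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\A{\mathcal A}
\newcommand\J{\mathcal J}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\Rc{\mathcal R}
\newcommand\HH{\mathcal{HH}}
\newcommand\HC{\mathcal{HC}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dom{\operatorname{dom}}
\newcommand\dt[1]{{\sf #1}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\title[Cohomology of inverse semigroup algebras]
{Cyclic and simplicial cohomology of inverse semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

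\begin{document}

\begin{abstract}
For every inverse semigroup $S$, we identify the simplicial and cyclic cohomology of $\ell^1(S)$ with the cohomology of the category of shift equivalences of $S$, computed with cochains which are bounded on shift equivalences of bounded lag. We then apply this to the reduced semigroup algebra of an arbitrary singly aligned graph of rank $k$. Its simplicial cohomology is given by an explicit complex and vanishes in degrees $n>k$. In degrees $n\ge k$, its cyclic cohomology is zero for odd $n$ and is the space of bounded functions on the vertices for even $n$. The theorem of Gourdeau and White on the Cuntz semigroup is the case of rank one and a single vertex. We also characterize weak amenability of inverse semigroup algebras, and treat all regular semigroups of bounded index.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz algebras \cite{Cu}, and their descendants attached to directed graphs \cite{CK} and to graphs of higher rank \cite{RS,KP}, can be built from inverse semigroups \cite{Pa,FMY}. The cohomology of the $\ell^1$-algebras of such semigroups has so far been computed one example at a time. Gourdeau and White treated the bicyclic semigroup in \cite{GW1} and the Cuntz semigroup in \cite{GW2}. They showed that the reduced algebra of the latter has no simplicial cohomology above degree one, and that it has the cyclic cohomology of $\C$ in positive degrees. They proposed directed graphs as the next case to study. Other computations in all degrees concern $\Z_+^k$ \cite{GJW,GLW}, Clifford semigroups of amenable groups \cite{Ch}, bands \cite{CGW} and Rees semigroups \cite{GGW}.

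The main result of this paper, Theorem~\ref{main}, applies to every inverse semigroup. It expresses both cohomology theories through the category of shift equivalences between elements of the semigroup. Under a uniformity condition this category may be replaced by a groupoid (Theorem~\ref{groupoid}), whose isotropy groups play the part of the centralizers in Burghelea's theorem on group algebras \cite{Bu}. We deduce a characterization of weak amenability for all inverse semigroup algebras (Corollary~\ref{wa}). The proof also covers regular semigroups of bounded index. It shows, for instance, that a completely regular semigroup with amenable subgroups has a simplicially trivial algebra (Corollary~\ref{index}), which contains the vanishing theorems of \cite{Ch} and \cite{CGW}.

In Section~\ref{graphs} we carry out the computation for the semigroups which generalize the Cuntz semigroup directly. Theorem~\ref{rank k} extends the main theorem of \cite{GW2} to singly aligned graphs of any rank $k$, with no finiteness assumption and with the optimal vanishing range $n>k$. Every directed graph is included (Corollary~\ref{rank one}). Section~\ref{examples} shows that three natural strengthenings of these theorems are false.

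Purely algebraic Hochschild homology has been computed for Leavitt path algebras by Ara and Corti\~nas \cite{AC}, and for various Steinberg algebras by Arnone, Corti\~nas and Mukherjee \cite{ACM}, who also obtain a decomposition of Burghelea type. Those results carry no norm estimates, and the estimates are the main issue here. We borrow shift equivalence from Williams \cite{Wi}. Spaces built from shift equivalences go back to Wagoner \cite{Wa}, and our groupoid is a version of Szymczak's category \cite{Sz}. Cochains with growth conditions on centralizers are used for group algebras in \cite{JOR}. Our general method is a normed form of Quillen's Theorem~A \cite{Qu}, and the passage to cyclic cohomology uses acyclic models in the manner of Hood and Jones \cite{HJ}.

\section{Background and definitions}

We write $\HH^n(\A)=\mathcal H^n(\A,\A')$ for the simplicial cohomology of a Banach algebra $\A$, and $\HC^n(\A)$ for its cyclic cohomology, as in \cite{GW2}.

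Throughout, $S$ is a semigroup and $M$ is $S$ with a new identity $1$ adjoined. We assume that $S$ is \dt{regular}, and fix for each $a\in M$ an element $a^*$ with $aa^*a=a$. In an inverse semigroup we take $a^*$ to be the inverse of $a$. We use constantly that $aa^*$ is a left identity for $aM$, and that $a^*a$ is a right identity for $Ma=Ma^*a$.

\begin{Definition}
A regular semigroup $S$ is \dt{aligned} if every nonempty intersection $aM\cap bM$ is of the form $cM$, and every nonempty intersection $Ma\cap Mb$ is of the form $Mc$. It has \dt{bounded index} if there is $N$ such that $s^N$ lies in a subgroup for all $s\in S$.
\end{Definition}

Every inverse semigroup is aligned, since $aM\cap bM=aa^*bb^*M$ and $Ma\cap Mb=Ma^*ab^*b$. Completely regular semigroups, and in particular bands, have bounded index with $N=1$. In the case of bounded index, $s^rM=s^NM$ and $Ms^r=Ms^N$ for all $r\ge N$.

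By a \dt{complex} we mean a simplicial set with its degeneracies forgotten. Chains are finitely supported, they carry the $\ell^1$-norm, and their boundary is $d=\sum(-1)^id_i$. The coboundary is denoted by $\delta$. Let $X$ be the complex whose $n$-simplices are the tuples $x=(a_0,\dots,a_n)\in M^{n+1}$ other than $(1,\dots,1)$, with
\[
d_0x=(a_1,\dots,a_{n-1},a_na_0),\qquad d_ix=(a_0,\dots,a_{i-1}a_i,\dots,a_n)\quad(1\le i\le n).
\]
The vertices of $x$ are the elements $s_i=a_i\cdots a_na_0\cdots a_{i-1}$ of $S$. Connes' operator $B$ acts on the chains of $X$. It satisfies $B^2=dB+Bd=0$ and $B(a)=(1,a)+(a,1)$, and every term of $Bx$ is obtained from $x$ by a rotation and the insertion of a $1$.

Suppose that a cochain complex $C$ carries an operator $B'$ of degree $-1$ with $B'^2=\delta B'+B'\delta=0$. Its \dt{cyclic cohomology} is the cohomology of the total complex $\bigoplus_{j\ge0}C^{n-2j}$, with differential $\delta+B'$. A map of total complexes which respects the filtration by $j$, and which induces isomorphisms on the cohomology of the columns, induces isomorphisms in cyclic cohomology.

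A Banach algebra with contractible bar complex is called \dt{H-unital}. We use two standard facts, for which see \cite[Chapters 1 and 2]{Lo} and, in the Banach setting, \cite{He,BL}. First, $\HH^*$ and $\HC^*$ of an H-unital algebra are the complements of those of $\C$ in those of its unitization. Second, both theories are additive over finite direct sums of H-unital algebras.

\begin{Lemma}\label{Hunital}
The algebra $\ell^1(S)$ is H-unital. Consequently $\HH^*(\ell^1(S))$ is the cohomology, and $\HC^*(\ell^1(S))$ the cyclic cohomology, of the bounded cochains on $X$.
\end{Lemma}

\begin{proof}
Let $b'$ be the bar differential. For $x=(a_0,\dots,a_n)\in S^{n+1}$ define inductively $hx=a_0a_0^*\otimes(x-hb'x)$. By induction, $x-hb'x$ is a cycle, and all terms of this cycle and of $hx$ have their first entry in $a_0M$. Hence $b'hx=x-hb'x$, and $h$ is bounded in each degree. For the last assertion, the Hochschild complex of $\ell^1(M)$ splits, compatibly with $B$, into the part carried by $X$ and the part carried by the tuples $(1,\dots,1)$.
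\end{proof}

\section{Comparing controlled complexes: a general method}

A \dt{filtered complex} is a complex $Z$ which is the union of subcomplexes $Z^1\subset Z^2\subset\cdots$. The simplices of $Z^R$ are said to have \dt{level} at most $R$. A cochain is \dt{controlled} if it is bounded on each $Z^R$, and $H^*_c(Z)$ denotes the cohomology of the controlled cochains. A map of filtered complexes is \dt{controlled} if it sends each $Z^R$ into some term of the filtration of its target. We filter $X$ by $X^R=X$.

In categories we compose from left to right. A \dt{length} on a small category $\Lc$ is a function $|\cdot|$ from arrows to $\Z_+$ which is subadditive and vanishes on identities. We identify $\Lc$ with its nerve, in which a simplex has level at most $R$ when all its edges have length at most $R$.

Let $f:Z\to\Lc$ be a controlled map and let $t$ be an object. The \dt{fibre} $f/t$ is the complex of pairs $(z,u)$, where $z$ is a simplex of $Z$ and $u$ is an arrow from the last vertex of $f(z)$ to $t$. Such a pair determines an arrow $u_i$ from each vertex of $f(z)$ to $t$. It has level at most $R$ if $z\in Z^R$ and all $|u_i|\le R$.

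\begin{Definition}
The fibres of $f$ are \dt{uniformly acyclic} if, for all $R$ and $n$, there is $R'$ with the following property. For every $t$, the complex $(f/t)^{R'}$ is nonempty, and every reduced $n$-cycle $z$ of $(f/t)^R$ bounds a chain of $(f/t)^{R'}$ of norm at most $R'\|z\|$.
\end{Definition}

\begin{Lemma}\label{A}
If the fibres of $f$ are uniformly acyclic, then $f^*:H_c^*(\Lc)\to H_c^*(Z)$ is an isomorphism.
\end{Lemma}

\begin{proof}
Choose inductively, for each simplex $y$ of $f/t$, a chain $hy$ with boundary $y-hdy$. This gives a contraction of the augmented chain complex in which the level and norm of $hy$ are bounded in terms of the degree and level of $y$, independently of $t$.

Consider the triples $(z,u,\sigma)$, where $\sigma=(t_0\to\dots\to t_q)$ is a simplex of $\Lc$ and $(z,u)$ is a $p$-simplex of $f/t_0$. Let $C^{p,q}$ be the space of functions of these triples which are bounded whenever the levels of $(z,u)$ and $\sigma$ are bounded. This is a double complex. For fixed $q$, the adjoint of $h$ shows that it resolves the controlled $q$-cochains on $\Lc$. For fixed $p$, the adjoint of $(z,u,\sigma)\mapsto(z,\mathrm{id},(u,\sigma))$ shows that it resolves the controlled $p$-cochains on $Z$. So both augmentations induce isomorphisms onto the total cohomology.

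Finally, let $\phi$ be a controlled $n$-cocycle on $\Lc$. Its augmentation and that of $f^*\phi$ differ by the total coboundary of the cochain $(z,u,\sigma)\mapsto(-1)^p\phi(f(z),u,\sigma)$, $p+q=n-1$. The isomorphism is therefore $f^*$.
\end{proof}

When $f$ is a functor, the fibres are nerves of categories and can often be coned off.

\begin{Lemma}\label{cone}
Let $f:\K\to\Lc$ be a controlled functor. Suppose that for each $R$ there is $R'$ such that every fibre $f/t$ has the following structure:
\begin{enumerate}
\item a vertex $v_*$ of level at most $R'$;
\item for each vertex $v$ of level at most $R$, an arrow $w_v:v\to v_*$ of length at most $R'$, such that $aw_{v'}=w_v$ for every edge $a:v\to v'$ of level at most $R$.
\end{enumerate}
Then $f^*$ is an isomorphism.

In particular, let $\Lc$ be a groupoid in which $|g^{-1}|\le4|g|$, and let $\K$ be a full subgroupoid. If every object is joined to $\K$ by an arrow of uniformly bounded length, then the inclusion induces an isomorphism.
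\end{Lemma}

\begin{proof}
Appending $v_*$ to each simplex, with the usual sign, fills the cycles of $(f/t)^R$ without increasing norms. So Lemma~\ref{A} applies. In the special case, take $v_*=(s_*,g_*)$ with $|g_*|$ uniformly bounded, and $w_{(s,g)}=gg_*^{-1}$.
\end{proof}

\section{The category of shift equivalences}

\begin{Definition}
The category $\J=\J(S)$ has the elements of $S$ as its objects. An arrow $u:s\to t$ is an element $u\in M$ such that $su=ut$ and, for some $R\ge0$,
\[
s^R\in uM,\qquad t^R\in Mu .
\]
The least such $R$ is the \dt{lag} $|u|$. Composition is multiplication in $M$.
\end{Definition}

The lag is a length. Indeed, if $u:s\to t$ and $u':t\to t'$ have lags $R$ and $R'$, then $s^{R+R'}\in s^{R'}uM=ut^{R'}M\subset uu'M$, and similarly on the other side.

These arrows are shift equivalences in the sense of \cite{Wi}. If $s^R=ux$ and $t^R=yu$, then $v=t^Rx=ys^R$ satisfies
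\begin{equation}\label{inverse}
tv=vs,\qquad uv=s^{2R},\qquad vu=t^{2R}.
\end{equation}

For all $a,b\in M$ with $ab\in S$, the element $a$ is an arrow $ab\to ba$ of lag at most one. We therefore have a controlled map
\[
f:X\to\J,\qquad f(a_0,\dots,a_n)=\bigl(s_0\xrightarrow{a_0}s_1\xrightarrow{a_1}\cdots\xrightarrow{a_{n-1}}s_n\bigr).
\]
The arrows $\Delta=s:s\to s$ have lag at most one and commute with all arrows. Define
\[
B_\Delta(u_1,\dots,u_n)=\sum_{i=0}^n(-1)^i(u_1,\dots,u_i,\Delta,u_{i+1},\dots,u_n).
\]
This is the prism operator of a natural transformation from the identity functor to itself, so $dB_\Delta+B_\Delta d=0$. The terms of $B_\Delta^2$ cancel in pairs. The adjoint $B_\Delta'$ preserves controlled cochains, and we write $HC_c^*(\J)$ for the resulting cyclic cohomology.

\section{Construction of a contracting homotopy}

In this section $S$ is regular, and is either aligned or of bounded index. Fix $t\in S$ and put $Y=f/t$. An $n$-simplex of $Y$ can be written
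\[
y=(a_0,\dots,a_n;u_0,\dots,u_n),\qquad a_iu_{i+1}=u_i\ \ (i<n),\qquad a_nu_0=u_nt .
\]
It lies in $Y^R$ when all the arrows $u_i:s_i\to t$ have lag at most $R$. Fix $R\ge1$, with $R\ge N$ in the case of bounded index. We deform $Y^R$ to a point in three steps. A chain homotopy on $Y^R$ will be called \dt{uniform} if, in degree $n$, its norm and the level of its values are bounded in terms of $n$ and $R$ alone.

\subsection{The first reduction}

\begin{Lemma}\label{first}
The inclusion of $Y^R$ in $Y$ is uniformly homotopic to the map
\[
\Theta(y)=(g_0a_0,\dots,g_na_n;\,g_0u_0,\dots,g_nu_n),\qquad g_i=(s_i^R)^*s_i^R .
\]
\end{Lemma}

\begin{proof}
Extend $(a_i)$ to $i\in\Z$ with period $n+1$, and put $a_{ij}=a_i\cdots a_{j-1}$ for $i\le j$, with $a_{ii}=1$. For $j,i\in\Z$ let $g_{ji}=a^*a$, where $a=a_{\min(j,i),i}$. If $j\le j'$ and $i\le i'$, then $g_{ji}a_{ii'}$ lies in $Ma_{\min(j,i),i'}\subset Mg_{j'i'}$. Hence
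\begin{equation}\label{absorb}
g_{ji}\,a_{ii'}\,g_{j'i'}=g_{ji}\,a_{ii'} .
\end{equation}

Let $E_n$ be the complex of sequences $\sigma=((j_0,i_0),\dots,(j_q,i_q))$ of pairs of integers such that
\[
0\le i_0\le\dots\le i_q\le n,\qquad j_0\le\dots\le j_q\le j_0+n+1 .
\]
It is the product of a simplex with the complex of subsets of $\Z$ of diameter at most $n+1$. The second factor is contractible, because each new vertex of a growing interval is attached along a simplex. So $E_n$ is acyclic.

With $i_{q+1}=i_0+n+1$, define
\[
y[\sigma]=\bigl((g_{j_li_l}a_{i_li_{l+1}})_{l=0}^q;\ (g_{j_li_l}u_{i_l})_{l=0}^q\bigr).
\]
By \eqref{absorb} and periodicity, $y[\sigma]$ satisfies the relations of a simplex of $Y$, and $\sigma\mapsto y[\sigma]$ commutes with faces. Its vertices have the form $(gs_i;gu_i)$ with $g=g_{ji}$. We have $(gs_i)^R=gs_i^R\in gu_iM$. If $i-j\le r(n+1)$, then also
\[
t^{R+r}\in Mu_it^r=Ms_i^ru_i\subset Mgu_i .
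\]
Thus the level of $y[\sigma]$ is bounded in terms of $R$ and $\sigma$.

Extend the coface $\partial_l:\{0,\dots,n-1\}\to\{0,\dots,n\}$ to $\Z$ by $\partial_l(i+n)=\partial_l(i)+n+1$. It induces a map $E_{n-1}\to E_n$, and $(d_ly)[\sigma]=y[\partial_l\sigma]$. The simplices $\theta_n^r=((i-r(n+1),i))_{i=0}^n$ satisfy
\[
d_l\theta_n^r=\partial_l\theta_{n-1}^r,\qquad y[\theta_n^0]=y,\qquad y[\theta_n^R]=\Theta(y).
\]
Since $E_n$ is acyclic, we can choose inductively chains $H_n$ of $E_n$ with
\[
dH_n=\theta_n^R-\theta_n^0-\sum_l(-1)^l\partial_lH_{n-1}.
\]
These chains depend only on $n$ and $R$, so $y\mapsto y[H_n]$ is a uniform homotopy.
\end{proof}

\subsection{The second reduction}

Let $W$ be the complex of tuples $(w_0,\dots,w_n)$ of elements of $S$ such that
\[
Mt^{2R}\subset Mw_i\subset Mt^R,\qquad w_i\in Mw_{i+1}\ \ (i<n),\qquad w_nt\in Mw_0 .
\]
Its faces are given by deleting entries. Define
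\[
\iota(w_0,\dots,w_n)=(e_0,\dots,e_{n-1},e_nt;\,e_0,\dots,e_n),\qquad e_i=w_i^*w_i .
\]
For $i\le j$ we have $e_ie_j=e_i$, and for all $i,j$ we have $e_ite_j=e_it$. It follows that $\iota$ is a map of complexes $W\to Y^{2R}$. There is also a map $\omega:Y^R\to W$, given by $\omega(y)=(u_0t^R,\dots,u_nt^R)$.

\begin{Lemma}\label{second}
The maps $\Theta$ and $\iota\omega$ are uniformly homotopic.
\end{Lemma}

\begin{proof}
Let $y\in Y^R$ and put $w_i=u_it^R=s_i^Ru_i$. Call a list $c=(c_0,\dots,c_n)$ in $M$ \emph{admissible} for $y$ if, with $c_{n+1}=c_0$,
\[
w_i\in c_iM,\qquad a_ic_{i+1}\in c_iM\qquad(0\le i\le n).
\]
For such a list put
\[
y^c=\bigl((c_i^*a_ic_{i+1})_{i=0}^n;\ (c_i^*w_i)_{i=0}^n\bigr).
\]
Admissibility allows each inner factor $c_ic_i^*$ to be cancelled. So $y^c$ satisfies the relations of a simplex, and its $l$th face is obtained from $d_ly$ and the list with $c_l$ deleted. Moreover $y^c\in Y^{2R}$, because
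\[
(c_i^*s_ic_i)^{2R}=c_i^*s_i^{2R}c_i\in c_i^*w_iM,\qquad t^{2R}\in Mw_i=Mc_i^*w_i .
\]

For each vertex $(s;u)$ of $Y^R$ and $0\le k\le R$, choose a generator $c^{(k)}$ of the right ideal
\[
s^RM\cap ut^kM .
\]
This ideal contains $ut^R$, so it is principal if $S$ is aligned. In the case of bounded index it equals $s^RM$, since $s^RM=s^{2R}M\subset ut^RM$. We may and do take $c^{(0)}=s^R$ and $c^{(R)}=ut^R$.

Write $c_i^{(k)}$ for the choice made at the $i$th vertex of $y$. The relations $a_is_{i+1}=s_ia_i$, $a_iu_{i+1}=u_i$ and $a_nu_0=u_nt$ give
\[
a_ic_{i+1}^{(k)}\in c_i^{(k)}M\quad(i<n),\qquad a_nc_0^{(k)}\in s_n^RM\cap u_nt^{k+1}M,
\]
and $c_i^{(k+1)}\in c_i^{(k)}M$ for $k<R$. Hence $(c_i^{(k)})_i$ is admissible, and it defines a map of complexes $F_k:Y^R\to Y^{2R}$.

Let $y_l$ be $y$ with its $l$th vertex repeated: insert $1$ before $a_l$, and repeat $u_l$. For $k<R$, the same relations show that
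\[
(c_0^{(k)},\dots,c_l^{(k)},c_l^{(k+1)},\dots,c_n^{(k+1)})
\]
is admissible for $y_l$. The alternating sum over $l$ of the resulting simplices is the usual prism homotopy from $F_k$ to $F_{k+1}$, of norm at most $n+1$. Finally, $a_is_{i+1}^R=s_i^Ra_i$ gives $F_0=\Theta$, while $a_iw_{i+1}=w_i$ and $a_nw_0=w_nt$ give $F_R=\iota\omega$.
\end{proof}

\subsection{The third reduction}

\begin{Proposition}\label{fibres}
The fibres of $f:X\to\J$ are uniformly acyclic.
\end{Proposition}

\begin{proof}
The fibre over $t$ contains the vertex $(t;1)$. By Lemmas~\ref{first} and~\ref{second}, it remains to contract $W$ uniformly.

For each vertex $w$ of $W$ and $R\le k\le2R$, choose a generator $w^{(k)}$ of $Mw\cap Mt^k$, with $w^{(R)}=w$ and $w^{(2R)}=t^{2R}$. This left ideal contains $t^{2R}$, so it is principal in the aligned case. In the case of bounded index it equals $Mt^R$. If $(w_0,\dots,w_n)\in W$ and $k<2R$, then
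\[
w_n^{(k)}t\in Mw_0\cap Mt^{k+1}=Mw_0^{(k+1)} .
\]
Therefore the tuples
\[
(w_0^{(k+1)},\dots,w_l^{(k+1)},w_l^{(k)},\dots,w_n^{(k)})\qquad(0\le l\le n)
\]
belong to $W$. These prisms give a homotopy of norm at most $R(n+1)$ between the identity of $W$ and the constant map with value $t^{2R}$. The constant map sends a reduced $n$-cycle to zero or to a multiple of $(t^{2R},\dots,t^{2R})$ with $n$ odd. That simplex is the boundary of the constant simplex of the next degree.
\end{proof}

\section{Cohomology of inverse semigroup algebras}

\subsection{The general case}

The map $f$ does not intertwine $B$ and $B_\Delta$, but it does so up to coherent homotopies.

\begin{Lemma}\label{higher}
There are linear maps $f_j$ $(j\ge0)$ of degree $2j$ from the chains of $X$ to those of $\J$, with $f_0=f$ and
\begin{equation}\label{coherent}
df_j=f_jd+f_{j-1}B-B_\Delta f_{j-1}\qquad(j\ge1).
\end{equation}
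They are natural in $S$. For an $n$-simplex $x$, the norm and level of $f_jx$ are bounded in terms of $n$ and $j$.
\end{Lemma}

\begin{proof}
The definitions of $X$ and $\J$ make sense for any monoid, regular or not. Let $x_n=(a_0,\dots,a_n)$ be the tuple of generators of a free monoid, and let $\J_n$ be the full subcategory on its $n+1$ vertices. The arrows starting at $s_i$ are the initial subwords of $s_is_is_i\cdots$. So $\J_n$ is the path category of an oriented cycle, and its nerve has no homology above degree one.

We choose $f_jx_n$ among the chains of $\J_n$, by induction on $j$ and then on $n$. For any other $n$-simplex $x$, we define $f_jx$ as the image of $f_jx_n$ under the homomorphism taking $x_n$ to $x$. Homomorphisms do not increase lags, so the bounds are automatic.

At the inductive step, the right side of \eqref{coherent}, evaluated at $x_n$, is a chain of $\J_n$. It is a cycle, by the earlier cases of \eqref{coherent} and the identities satisfied by $B$ and $B_\Delta$. Its degree $n+2j-1$ is at least two, and so it is a boundary, unless $n=0$ and $j=1$. In that case it equals $f(1,a_0)+f(a_0,1)-B_\Delta(a_0)$. This is the identity arrow of $a_0$, which is a boundary.
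\end{proof}

\begin{Theorem}\label{main}
Let $S$ be an inverse semigroup or, more generally, a regular semigroup which is aligned or has bounded index. Then for all $n\ge0$ there are natural isomorphisms
\[
\HH^n(\ell^1(S))\cong H_c^n(\J(S)),\qquad \HC^n(\ell^1(S))\cong HC_c^n(\J(S)).
\]
The first is induced by $f$.
\end{Theorem}

\begin{proof}
The first isomorphism follows from Lemmas~\ref{Hunital} and~\ref{A} and Proposition~\ref{fibres}. By Lemma~\ref{higher}, the adjoints of the $f_j$ assemble into a map of total complexes. This map respects the filtrations and induces $f^*$ on each column, which gives the second isomorphism.
\end{proof}

\subsection{Passing to a groupoid}

Let $\G$ be obtained from $\J$ by inverting $\Delta$. Its arrows $s\to t$ are fractions $u\Delta^{-m}$ with $u:s\to t$ and $m\ge0$, where
\[
u\Delta^{-m}=u'\Delta^{-m'}\iff ut^{m'+r}=u't^{m+r}\ \text{ for some }r\ge0 .
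\]
The length of an arrow is the least value of $|u|+m$ over its representatives. By \eqref{inverse}, $\G$ is a groupoid and $|g^{-1}|\le4|g|$. We write $C_s$ for its isotropy group at $s$, with the induced length. The operator $B_\Delta$ is defined on $\G$, and on its full subgroupoids, as before. Consider the following two conditions.
\begin{itemize}
\item[(U)] For each $R$ there is $r$ such that, if two arrows $u,u':s\to t$ of $\J$ have lag at most $R$ and agree in $\G$, then $ut^r=u't^r$.
\item[(D)] There is $R$ such that any two isomorphic objects of $\G$ are joined by an arrow of length at most $R$.
\end{itemize}

Condition (U) holds for all $E$-unitary inverse semigroups. To see this, note that arrows $u,u':s\to t$ of lag at most $R$ in an inverse semigroup satisfy
\begin{equation}\label{meet}
ut^{2R}=s^R\,(uu'^*u')\,t^R,\qquad u't^{2R}=s^R\,(u'u^*u)\,t^R .
\end{equation}
If $S$ is $E$-unitary and $u,u'$ have the same image in its maximal group quotient, then the two bracketed elements are equal.

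\begin{Theorem}\label{groupoid}
Let $S$ be as in Theorem~\ref{main}. If {\rm(U)} holds, then
\[
\HH^*(\ell^1(S))\cong H_c^*(\G),\qquad \HC^*(\ell^1(S))\cong HC_c^*(\G).
\]
If {\rm(D)} also holds, then $\G$ may be replaced by the disjoint union of the groups $C_s$, with one $s$ from each component.
\end{Theorem}

\begin{proof}
We apply Lemma~\ref{cone} to the functor $\J\to\G$. Fix $R$, and let $r$ be given by (U) for lag $3R$. For each vertex $v=(s,g)$ of level at most $R$ in the fibre over $t$, write $g=u_v\Delta^{-R}$ with $|u_v|\le2R$. If $a:v\to v'$ is an edge of level at most $R$, then $au_{v'}$ and $u_v$ agree in $\G$, and so $au_{v'}t^r=u_vt^r$. We can therefore take $v_*=(t,\Delta^{-R-r})$ and $w_v=u_vt^r$.

The last assertion is the special case of Lemma~\ref{cone}. Both functors commute with $B_\Delta$, so the cyclic statements follow from the simplicial ones.
\end{proof}

In degree one, condition (U) is not needed.

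\begin{Corollary}\label{wa}
Let $S$ be any inverse semigroup. Then $\ell^1(S)$ is weakly amenable if and only if {\rm(D)} holds and no group $C_s$ has a nonzero homomorphism to $(\C,+)$ which is bounded on sets of bounded length.
\end{Corollary}

\begin{proof}
A controlled $1$-cocycle on $\J$ is an additive function of arrows, and it extends uniquely to a controlled $1$-cocycle on $\G$. Hence $\HH^1(\ell^1(S))\cong H_c^1(\G)$.

Choose a base point in each component, and let $F(s)$ be the least length of an arrow from the base point to $s$. Then $\delta F$ is a controlled cocycle. It is the coboundary of a bounded function only if $F$ is bounded, that is, only if (D) holds. When (D) holds, Lemma~\ref{cone} identifies $H_c^1(\G)$ with the space of controlled families of homomorphisms $C_s\to\C$.
\end{proof}

\begin{Corollary}\label{index}
Let $S$ be a regular semigroup of bounded index. Choose a maximal subgroup $G$ in each $\mathcal D$-class, and an element $g$ in each conjugacy class of $G$. Then $\HH^*(\ell^1(S))$ is the cohomology of the complex of uniformly bounded families of cochains on the centralizers $C_G(g)$.

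If the subgroups of $S$ are amenable, then $\HH^n(\ell^1(S))=0$ for all $n\ge1$. In that case $\HC^n(\ell^1(S))$ is zero for odd $n$, and is isomorphic to the space of bounded traces for even $n$.
\end{Corollary}

\begin{proof}
Condition (U) holds with $r=N$, because $t^N\in t^jM$ for all $j$. Let $e$ be the identity of the subgroup containing $s^N$. It is standard that $e$ commutes with $s$ and that $se$ lies in the maximal subgroup at $e$. So $e:s\to se$ is an arrow of lag at most $N$.

Now let $g$ and $h$ lie in subgroups with identities $e$ and $e'$. An arrow $u\Delta^{-m}:g\to h$ has a unique representative $v\Delta^0$ with $v\in Me'$. It is $v=uh^{-m}$, where the power is taken in the subgroup and $h^0=e'$. Since $v=gvh^{-1}$, and since $u$ has finite lag, we get $vM=eM$ and $Mv=Me'$. Thus the arrows $g\to h$ are precisely the elements $v$ such that
\[
vM=eM,\qquad Mv=Me',\qquad gv=vh,
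\]
and they all have length at most one. It follows that the components of $\G$ are indexed by the chosen elements $g$, that $C_g=C_G(g)$, and that (D) holds. Theorem~\ref{groupoid} gives the first assertion.

If the groups are amenable, invariant means contract their bounded cochain complexes in positive degrees, with norm one. The cyclic groups are then read off from the total complex.
\end{proof}

\section{Graphs of higher rank}\label{graphs}

A \dt{graph of rank $k$} \cite{KP} is a small category $\Lambda$ with a functor $\deg:\Lambda\to\Z_+^k$, such that each decomposition of $\deg\lambda$ as a sum comes from a unique factorization of $\lambda$. We call its arrows paths, its objects vertices, and the paths of degree a basis vector $\mathbf e_i$ edges of colour $i$. The vertex set is $\Lambda^0$. We make no finiteness or countability assumption.

The graph is \dt{singly aligned} if each $\mu\Lambda\cap\nu\Lambda$ is empty or of the form $\kappa\Lambda$. In the latter case $\deg\kappa=\deg\mu\vee\deg\nu$. The path category of any directed graph is singly aligned of rank one.

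For such a graph, the inverse semigroup $S_\Lambda$ consists of $0$ and the elements $p_\lambda q_\mu$, where $\lambda$ and $\mu$ end at the same vertex. Here $q_\mu=p_\mu^*$, and $p_\lambda p_\mu=p_{\lambda\mu}$ when the paths are composable. The product $q_\mu p_\nu$ is $p_\alpha q_\beta$ if $\mu\Lambda\cap\nu\Lambda$ is generated by $\mu\alpha=\nu\beta$, and is $0$ if this set is empty. A nonzero element $p_\lambda q_\mu$ lies in $p_\alpha S_\Lambda$ exactly when $\lambda$ begins with $\alpha$, and in $S_\Lambda q_\beta$ exactly when $\mu$ begins with $\beta$. The \dt{reduced algebra} $\A_\Lambda$ is the quotient of $\ell^1(S_\Lambda)$ by the span of the point mass at $0$. A single vertex with several loops gives the reduced Cuntz algebra of \cite{GW2}.

\subsection{A complex of length $k$}

For $m\in\Z^k$ write $m=m^+-m^-$, where $m^\pm\ge0$ have disjoint supports, and put $\bar m=m^++m^-$. Let $P_m$ be the set of $l\in\Z_+^k$ with $\supp l\subset\supp m$. Let $Z_m$ be the set of elements $p_\lambda q_\mu$ such that $\deg\lambda=m^+$, $\deg\mu=m^-$, and $\lambda,\mu$ start at the same vertex.

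For $i\in\supp m$ define a map $\rho_i$ of $Z_m\cup\{0\}$ by $\rho_i0=0$ and
\[
\rho_i(p_\lambda q_\mu)=q_e\,p_\lambda q_\mu\,p_e .
\]
Here $e$ is the initial edge of colour $i$ of $\lambda$ if $m_i>0$, and of $\mu$ if $m_i<0$.

\begin{Lemma}\label{commute}
The maps $\rho_i$ commute, and so define an action $l\mapsto\rho^l$ of $P_m$. If $s=p_\lambda q_\mu\in Z_m$, $\lambda=\lambda'\lambda''$ and $\mu=\mu'\mu''$, then
\begin{equation}\label{rotate}
\rho^{\deg\lambda'}s=p_{\lambda''}q_\mu\,p_{\lambda'},\qquad \rho^{\deg\mu'}s=q_{\mu'}\,p_\lambda q_{\mu''}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $e$ have colour $i$. The formula $\rho_is=q_esp_e$ holds whenever $m_i>0$ and $s\in p_eS_\Lambda$, even if $s=0$. It also holds whenever $m_i<0$ and $s\in S_\Lambda q_e$. Moving one edge at a time gives \eqref{rotate}, in whatever order the colours are taken. So $\rho_i$ and $\rho_j$ commute when $m_i$ and $m_j$ have the same sign.

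If $m_i>0>m_j$, write $s=p_exq_h$, where $e$ and $h$ have colours $i$ and $j$. Then $\rho_is=xq_hp_e$ and $\rho_js=q_hp_ex$. Either $q_hp_e=0$ and both are zero, or $q_hp_e=p_{e'}q_{h'}$ and $\rho_j\rho_is=q_{h'}xp_{e'}=\rho_i\rho_js$.
\end{proof}

\begin{Definition}
An \dt{$n$-form} is a function $\xi(s,F)$ of $s\in Z_m$ and $F\subset\supp m$, where $m$ ranges over $\Z^k$ and $F$ has $n$ elements. With the convention $\xi(0,F)=0$, put
\[
(D\xi)(s,F)=\sum_{j=0}^n(-1)^j\,|m_{i_j}|\,\bigl(\xi(\rho_{i_j}s,F\setminus\{i_j\})-\xi(s,F\setminus\{i_j\})\bigr)
\]
for $F=\{i_0<\dots<i_n\}$. We denote by $\Omega^n(\Lambda)$ the space of $n$-forms $\xi$ such that $\xi$ and $D\xi$ are both bounded.
\end{Definition}

This is a discrete version of Whitney's complex of flat forms. It is zero in degrees above $k$.

\subsection{Removing the zero}

Let $Q$ be the $k$th power of the bicyclic monoid, with its elements written as pairs $(l,l')$ of vectors in $\Z_+^k$. It is $E$-unitary, with maximal group quotient $\chi(l,l')=l-l'$. The map $\pi(p_\lambda q_\mu)=(\deg\lambda,\deg\mu)$ respects nonzero products. Hence
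\[
T=\{(s,\pi(s)):s\ne0\}\cup(\{0\}\times Q)
\]
is an inverse subsemigroup of $S_\Lambda\times Q$. We identify a nonzero $s$ with $(s,\pi(s))$, and call the other elements of $T$ \dt{null}. We write $\pi$ and $\chi$ also for the induced homomorphisms from $T$ to $Q$ and to $\Z^k$.

The two projections give an isomorphism $\ell^1(T)\cong\A_\Lambda\oplus\ell^1(Q)$, and both summands are H-unital by Lemma~\ref{Hunital}. So, in both theories, the cohomology of $\A_\Lambda$ is the kernel of the restriction from $\ell^1(T)$ to $\ell^1(\{0\}\times Q)$. Note that $\{0\}\times Q$ is the semigroup $T$ of the empty graph.

Put $0_m=(0,(m^+,m^-))$ and $\tilde Z_m=Z_m\cup\{0_m\}$. The monoid $P_m$ acts on $\tilde Z_m$, with $0_m$ in place of $0$, and \eqref{rotate} holds in $T$. From now on $M$, $\J$ and $\G$ are those of $T$. The homomorphism $\chi$ extends to a functor $\G\to\Z^k$.

\begin{Lemma}\label{arrows}
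\begin{enumerate}
\item The semigroup $T$ satisfies {\rm(U)}, and an arrow $g$ of $\G$ is determined by its ends and by $\chi(g)$.
\item Every $t\in T$ has an arrow of length at most one to an element of $\tilde Z_{\chi(t)}$.
\item If $s\in\tilde Z_m$ and $0\le l\le R\bar m$, there is an arrow $\gamma(s,l):s\to\rho^ls$ in $\G$, of length at most $5R$, on which $\chi$ equals $l$.
\item If $s,t\in\tilde Z_m$ and $g:s\to t$ is an arrow of $\G$, there are $0\le l,l'\le4|g|\bar m$ with $\rho^ls=\rho^{l'}t$ and $\chi(g)=l-l'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $u,u':s\to t$ have lag at most $R$, where $R\ge1$, and suppose that $\chi(u)=\chi(u')$. We show that $ut^{3R}=u't^{3R}$, which gives both assertions. By \eqref{meet} applied in $Q$, the elements $w=ut^{2R}$ and $w'=u't^{2R}$ have the same image under $\pi$.

If $s^{3R}$ or $t^{3R}$ is null, then $ut^{3R}=s^{3R}u$ and $u't^{3R}=s^{3R}u'$ are null, and hence equal. Otherwise $w=p_\alpha q_\beta$ and $w'=p_{\alpha'}q_{\beta'}$, since both have lag at most $3R$. The paths $\alpha$ and $\alpha'$ have the same degree and both begin the first path of $s^{3R}$. Likewise $\beta$ and $\beta'$ begin the second path of $t^{3R}$. So $w=w'$.

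(2) Use the arrow $p_\lambda:p_\lambda q_\mu\to q_\mu p_\lambda$. For a null element use the factorization $(l,l')=(l,0)(0,l')$ in $Q$.

(3) If $l\le m^+$, then \eqref{rotate} gives the arrow $p_{\lambda'}$, of lag at most one. If $l\le m^-$, take the inverse of $q_{\mu'}:\rho^ls\to s$. For $s=0_m$ use the corresponding null elements. A general $l$ is a sum of $R$ vectors of each of these two kinds.

(4) The assertion is preserved by composition, because the action is commutative. It holds for $\Delta^{-1}$, with $(l,l')=(m^-,m^+)$, if it holds for $\Delta$, so it suffices to treat an arrow $u$ of $\J$ of lag $R\ge1$. (More precisely, the pair found below for $\Delta$ is interchanged.) We may assume $u\neq 1$. Write $\pi(u)=(l,l')$. Since $\pi(s^R)=\pi(t^R)=(Rm^+,Rm^-)$, we have $l\le Rm^+$ and $l'\le Rm^-$.

Suppose first that neither $s^{2R}$ nor $t^{2R}$ is null, so that $u=p_\alpha q_\beta$. For an initial segment $\kappa$ of $\alpha$, put $s_\kappa=q_\kappa sp_\kappa$. We claim that
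\[
\rho^{\deg\kappa}s=s_\kappa,\qquad sp_\kappa=p_\kappa s_\kappa .
\]
This is clear when $\kappa$ is a vertex. Assume it for $\kappa$, and let $\kappa e$ be the next initial segment, with $e$ of colour $i$. Since $s^R\in p_\alpha S_\Lambda$, the element $s_\kappa^R=q_\kappa s^Rp_\kappa$ lies in $p_eS_\Lambda$. It is nonzero, because $p_\kappa s_\kappa^Rq_\kappa s^R=s^{2R}$. As $m_i>0$, the first path of $s_\kappa$ must begin with $e$, and the claim follows for $\kappa e$.

Thus $\rho^ls=q_\alpha sp_\alpha$, and by symmetry $\rho^{l'}t=q_\beta tp_\beta$. These are the two sides of the equation $q_\alpha(su)p_\beta=q_\alpha(ut)p_\beta$.

Suppose now that one of $s^{2R}$ and $t^{2R}$ is null. Since $s^{3R}\in ut^{2R}M$ and $t^{3R}\in Ms^{2R}u$, both $s^{3R}$ and $t^{3R}$ are null. For $s=p_\lambda q_\mu$ and $j\ge1$, formula \eqref{rotate} gives $(\rho^{m^+}s)^j=q_\lambda s^{j+1}p_\mu$. So each application of $\rho^{m^+}$ lowers the order of nilpotency, and $\rho^{3Rm^+}s=0_m=\rho^{3Rm^+}t$. It now suffices to add $3Rm^+$ to both $l$ and $l'$.
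\end{proof}

Let $\Rc$ be the category with object set $\bigcup_m\tilde Z_m$ and with arrows $(s,l):s\to\rho^ls$ for $s\in\tilde Z_m$ and $l\in P_m$. The length of $(s,l)$ is the least $R\in\Z_+$ with $l\le R\bar m$. By parts (1) and (3) of Lemma~\ref{arrows}, $\gamma:\Rc\to\G$ is a controlled functor.

\begin{Lemma}\label{action}
The map $\gamma^*:H_c^*(\G)\to H_c^*(\Rc)$ is an isomorphism.
\end{Lemma}

\begin{proof}
Given $t$ and $R$, put $m=\chi(t)$ and $L=4(R+1)\bar m$. Choose $g_0:t\to t'$ as in Lemma~\ref{arrows}(2). In Lemma~\ref{cone} take
\[
v_*=\bigl(\rho^Lt',\ \gamma(t',L)^{-1}g_0^{-1}\bigr),\qquad w_{(s,g)}=\bigl(s,\ \chi(gg_0)+L\bigr).
\]
By Lemma~\ref{arrows}(4), $w_{(s,g)}$ is an arrow to $\rho^Lt'$ of length at most $8(R+1)$. The required identities follow from Lemma~\ref{arrows}(1) and the additivity of $\chi$.
\end{proof}

\subsection{Averaging}

Define $\tilde\Omega$ in the same way as $\Omega(\Lambda)$, but using the sets $\tilde Z_m$ and allowing arbitrary values at $0_m$. The averages in the next proof play the part of the normalization by length in \cite{GJW,GW2}.

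\begin{Lemma}\label{forms}
There is an isomorphism $H^*(\tilde\Omega)\cong H_c^*(\Rc)$ which commutes with restriction to the objects $0_m$.
\end{Lemma}

\begin{proof}
Fix $m$. All bounds below are independent of $m$. Let $\Gamma=\C[x_i:i\in\supp m]$ be the algebra of $P_m$. We compare two free resolutions of $\C$ over $\Gamma$.

The first, $\mathsf B$, has as its basis the sequences $(l_0\le\dots\le l_n)$ in $P_m$. The second, $\mathsf K$, is the cellular chain complex of the orthant with vertex set $P_m$, divided into unit cubes. We give $\mathsf K$ the basis $x^l\epsilon_F$, where $\epsilon_F$ is $\prod_{i\in F}|m_i|$ times the unit cube in the directions $F$. It is then the Koszul complex with $d\epsilon_i=|m_i|(x_i-1)$. Both complexes carry the $\ell^1$-norms of these bases. Applying $\operatorname{Hom}_\Gamma(\,\cdot\,,\C^{\tilde Z_m})$ gives the cochains on $\Rc$, and the forms, over $\tilde Z_m$.

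Sweeping the coordinates to zero one after another gives a contraction $\kappa$ of $\mathsf K$. It preserves each box $[0,l]$, and has norm at most $kR$ on $[0,R\bar m]$. Define a $\Gamma$-linear chain map $\Phi:\mathsf B\to\mathsf K$ by $\Phi(0)=1$, and by $\Phi\sigma=\kappa\Phi d\sigma$ on the simplices of positive degree with $l_0=0$. By induction, $\Phi\sigma$ is supported in $[l_0,l_n]$. If $l_n-l_0\le R\bar m$, its norm is bounded in terms of $k$, $n$ and $R$.

Put $A_i=|m_i|^{-1}\sum_{0\le j<|m_i|}x_i^j$ and $A=\prod_iA_i$. Let $\square_F\in\mathsf B$ be the standard triangulation of the box with sides $|m_i|\mathbf e_i$, $i\in F$. Since $|m_i|(x_i-1)A_i=x_i^{|m_i|}-1$, the formula
\[
\Psi\epsilon_F=\Bigl(\prod_{i\notin F}A_i\Bigr)\square_F
\]
defines a $\Gamma$-linear chain map $\Psi:\mathsf K\to\mathsf B$. It has norm at most $k!$, and $\Psi\epsilon_F$ is supported in $[0,\bar m]$.

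For $\sigma$ with $l_0=0$, define $h\sigma$ by prefixing the vertex $0$ to $\sigma-\Psi\Phi\sigma-hd\sigma$, and extend $\Gamma$-linearly. Then $1-\Psi\Phi=dh+hd$. The chain $h\sigma$ is supported in $[l_0,l_n+\bar m]$, and its norm is bounded in terms of $k$, $n$ and $R$.

Next, $\Phi\square_F$ is a chain of top dimension in a box, so it is determined by its boundary. By induction on $F$, it is the sum of the unit cubes of that box, which is $(\prod_{i\in F}A_i)\epsilon_F$. Hence $\Phi\Psi=A$. We have $1-A_i=|m_i|(x_i-1)h_i$, where
\[
h_i=-|m_i|^{-2}\sum_{0\le r<j<|m_i|}x_i^r,\qquad \|h_i\|\le1 .
\]
Multiplication by $|m_i|(x_i-1)$ is the anticommutator of $d$ with exterior multiplication by $\epsilon_i$. Therefore $1-A=dH+Hd$, where
\[
H=\sum_i\Bigl(\prod_{j<i}A_j\Bigr)h_i\,\epsilon_i\wedge(\cdot),\qquad\|H\|\le k .
\]

Now dualize, for all $m$ at once. The map $\Phi^*$ takes bounded forms to controlled cochains, and $h^*$ preserves controlled cochains. The map $\Psi^*$ takes controlled cochains into $\tilde\Omega$, since $D\Psi^*=\Psi^*\delta$. Finally, $H^*$ preserves $\tilde\Omega$, since $DH^*=1-A^*-H^*D$. So $\Phi^*$ is a homotopy equivalence, and it commutes with restriction.
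\end{proof}

\subsection{The cohomology groups}

\begin{Theorem}\label{rank k}
Let $\Lambda$ be a singly aligned graph of rank $k$.
\begin{enumerate}
\item For all $n$ we have $\HH^n(\A_\Lambda)\cong H^n(\Omega(\Lambda))$. In particular, $\HH^n(\A_\Lambda)=0$ for $n>k$.
\item For $n\ge k$, the group $\HC^n(\A_\Lambda)$ is zero if $n$ is odd, and is isomorphic to $\ell^\infty(\Lambda^0)$ if $n$ is even.
\item If $\Lambda=\Z_+^k$, then $\HH^n(\A_\Lambda)\ne0$ for $0\le n\le k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Theorem~\ref{groupoid} and Lemmas~\ref{arrows}, \ref{action} and~\ref{forms} give $\HH^n(\ell^1(T))\cong H^n(\tilde\Omega)$. This is compatible with the same isomorphism for the empty graph. Restriction of forms to the points $0_m$ has kernel $\Omega(\Lambda)$, and it is split by the forms which are constant on each $\tilde Z_m$. Taking kernels in cohomology gives the result.

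(2) By Lemmas~\ref{cone} and~\ref{arrows}(2), we may replace $\G$ by its full subgroupoid on $\bigcup_m\tilde Z_m$. This is the disjoint union of the part with $m=0$ and the part with $m\ne0$.

The first part has object set $\Lambda^0\cup\{0_0\}$. By Lemma~\ref{arrows}(1) and (4), its only arrows are identities. It therefore contributes $\ell^\infty(\Lambda^0\cup\{0_0\})$ in even degrees, and nothing in odd degrees.

For the second part we use the argument by which a grading annihilates the periodicity operator (compare \cite[Section 4.1]{Lo}). For each $m\ne0$ choose $i\in\supp m$, and put $c(g)=\chi(g)_i/m_i$ on the arrows between elements of $\tilde Z_m$. Then $c$ is additive, $c(\Delta)=1$, and $|c(g)|\le4|g|$ by Lemma~\ref{arrows}(4). So the operator
\[
(\varepsilon\phi)(g_1,\dots,g_{n+1})=c(g_1)\,\phi(g_2,\dots,g_{n+1})
\]
preserves controlled cochains. It satisfies $\delta\varepsilon=-\varepsilon\delta$ and $B_\Delta'\varepsilon+\varepsilon B_\Delta'=1$. Let $K=\ker B_\Delta'$. The second identity shows that the total complex has the same cohomology as $K$. Together, the two identities show that the complex of controlled cochains is $K\oplus\varepsilon K$. Thus the simplicial cohomology of this part in degree $n+1$ is $H^{n+1}(K)\oplus H^n(K)$. It vanishes for $n\ge k$, and so does $H^n(K)$.

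Passing to the kernel of restriction to $\{0\}\times Q$ removes the point $0_0$, which proves (2).

(3) Each $Z_m$ is a single point, fixed by all the $\rho_i$. Hence $D=0$.
\end{proof}

\begin{Corollary}\label{rank one}
Let $\Lambda$ be any directed graph, and let $\mathcal O$ be the set of its closed paths of positive length, taken up to rotation. Then
\[
\HH^1(\A_\Lambda)\cong\ell^\infty(\mathcal O)\oplus\ell^\infty(\mathcal O),\qquad \HH^n(\A_\Lambda)=0\quad(n\ge2).
\]
For $n\ge1$ we have $\HC^{2n-1}(\A_\Lambda)=0$ and $\HC^{2n}(\A_\Lambda)\cong\ell^\infty(\Lambda^0)$.
\end{Corollary}

\begin{proof}
Only $\HH^1$ remains to be identified. For $m\ne0$, the set $Z_m$ is the set of closed paths of length $|m|$, and $\rho$ acts by rotation. Averaging over orbits maps $\Omega^1$ onto the stated space and annihilates the range of $D$. If $\xi$ has zero averages, then $\xi=D\eta$, where $\eta=m^{-2}\sum_{0\le j<|m|}j\,\xi\circ\rho^j$ on $Z_m$. We have $\|\eta\|\le\|\xi\|$.
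\end{proof}

\begin{remark}
We have $\ell^1(S_\Lambda)\cong\A_\Lambda\oplus\C$. So the unreduced algebra has the same simplicial cohomology in positive degrees, and one extra dimension of cyclic cohomology in each even degree. The one-dimensionality asserted in \cite{GW2} should accordingly be read as a statement about the reduced algebra.
\end{remark}

\section{Three counterexamples}\label{examples}

\begin{Example}
\emph{Theorem~\ref{main} fails for some regular semigroups.}

Consider the following partial maps of $\{0\}\cup(\{1,2,\dots\}\times\{+,-\})$, composed from right to left. Let $p_\epsilon(0)=(1,\epsilon)$ and $p_\epsilon(n,\eta)=(n+1,\eta)$. Let $q$ be the common left inverse of $p_+$ and $p_-$ which is undefined at $0$. Then $qp_\epsilon=1$ and $p_\eta p_\epsilon=p_\epsilon^2$. The elements $p_\epsilon^aq^b$ form a regular monoid, and the sign $\epsilon$ is determined by the element when $a\ge1$.

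Let $\tau$ be the indicator function of $\{p_+^{b+1}q^b:b\ge0\}$. Take $x=p_\epsilon^aq^b$ and $y=p_\eta^cq^e$ with $a-b+c-e=1$. Both $xy$ and $yx$ have sign $\eta$ if $c>b$, and sign $\epsilon$ otherwise. So $\tau$ is a bounded trace. It separates $p_+$ from $p_-$, although $p_-:p_+\to p_-$ is an arrow of $\J$. Thus $f^*$ is not surjective in degree zero.
\end{Example}

\begin{Example}
\emph{Condition {\rm(U)} cannot be omitted from Theorem~\ref{groupoid}.}

Let $S$ be the inverse semigroup of restrictions of translations of $\Z$ to finite, possibly empty, intervals, composed from left to right. Put $F(s)=\max(0,\#\dom s-2)$ if $s$ translates by one, and $F(s)=0$ otherwise.

Suppose that $ab$ translates $[i,j]$ by one, with $j>i$, and that $a$ translates by $r$. Then $ba$ translates by one, and its domain lies between $[i,j-1]+r$ and $[i-1,j]+r$. Consequently
\[
c(a,b)=r+\min\dom(ab)-\min\dom(ba)\in\{0,1\},
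\]
and $|F(ab)-F(ba)|\le1$ for all $a,b$. Define
\[
\phi(a_0,a_1,a_2)=c(a_0,a_1a_2)\bigl(F(s_2)-F(s_1)\bigr),
\]
with $\phi=0$ when $F$ vanishes at all three vertices. On any simplex where $F$ is not identically zero, $c$ is defined and additive on edges. So $\phi$ is a bounded cocycle on $X$.

The chain $z=(a,b,1)-(b,a,1)$ satisfies $dz=(ba,1)-(ab,1)$ and $\phi(z)=F(ab)-F(ba)$. In $\G$ there is at most one arrow between two nilpotent elements. So if $ab$ is nilpotent and $\psi$ is a controlled $2$-cocycle on $\G$, the cocycle identity gives
\[
\psi(fz)=\psi(\mathrm{id}_{ba},\mathrm{id}_{ba})-\psi(\mathrm{id}_{ab},\mathrm{id}_{ab}).
\]
If $\phi$ were cohomologous to $f^*\psi$, then $F$ would differ from a bounded function by a constant on the component of $X$ containing $0$. But that component contains every translation by one, and $F$ is unbounded on these. Thus $H_c^2(\G)\to\HH^2(\ell^1(S))$ is not surjective.
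\end{Example}

\begin{Example}
\emph{There is no vanishing theorem for the semigroups of \cite{FMY}.}

For graphs which need not be singly aligned, \cite{FMY} uses the inverse semigroup of finite orthogonal unions of elements $p_\lambda q_\mu$. Let $S$ be this semigroup for one vertex and two loops, acting by partial bijections on words, composed from left to right. We show that $\HH^n(\ell^1(S))\ne0$ for every $n\ge1$.

Choose $1$-Lipschitz functions $h_1,\dots,h_n:\Z_+\to\Z_+$, vanishing at $0$, with the following property. For each $L$ there are $b_1,\dots,b_n$ such that $h_j(b_i+r)=\delta_{ij}r$ for $0\le r\le L$. For nilpotent $s$, let $F_j(s)$ be the largest value of $h_j$ on the lengths of the maximal orbits of $s$, where length means number of steps. Put $F_j(s)=0$ for all other $s$. An orbit of $ab$ of positive length interlaces with an orbit of $ba$, so $|F_j(ab)-F_j(ba)|\le1$. Hence
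\[
\phi(a_0,\dots,a_n)=\prod_{j=1}^n\bigl(F_j(s_j)-F_j(s_{j-1})\bigr)
\]
is a bounded cocycle.

Divide the long words into blocks according to their prefixes of a fixed large length. Every partial permutation of these blocks belongs to $S$. Let $t$ be a nilpotent one whose nontrivial orbits of blocks have lengths $b_1+L,\dots,b_n+L$. For $l\in\{0,\dots,L\}^n$, let $e_l$ be the identity on the last $b_j+l_j+1$ blocks of the $j$th orbit, for all $j$. Then $F_j(e_lt)=l_j$. The rule
\[
(l^0\le\dots\le l^r)\mapsto(e_{l^0},\dots,e_{l^{r-1}},e_{l^r}t)
\]
maps the standard triangulation of $[0,L]^n$ into $X$. The image $z_L$ of the fundamental chain has $\phi(z_L)=L^n$ and $\|dz_L\|=O(L^{n-1})$. So $\phi$ is not the coboundary of a bounded cochain.
\end{Example}

\section{Conclusion}

For an arbitrary inverse semigroup, Theorem~\ref{main} is a structural description and not a closed formula. It becomes explicit when the geometry of the lag is understood, as it is for semigroups of bounded index and for singly aligned graphs. The last example shows that this geometry can produce cohomology in every degree. Our contraction uses regularity from its first step, so it does not cover the quiver algebras also proposed in \cite{GW2}. Nor have we considered the quotients of $\A_\Lambda$ by the Cuntz--Krieger relations, which are no longer semigroup algebras.

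\end{document}
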